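# Spectral theory for Maxwell's equations at a rough interface of a metamaterial: disappearance of the interface resonance and of the plasmonic waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper deals with the time-dependent Maxwell's equations, in dimension two or three, for an unbounded interface between the vacuum and a lossless Drude material. A plane interface guides plasmonic waves. It also resonates when the ratios of permittivities and of permeabilities equal $-1$ at the same frequency. We prove that a random roughness of any amplitude almost surely destroys both phenomena. Apart from the eigenvalues carried by curl-free electric fields, the spectrum is purely absolutely continuous, and every wave ends up radiating all its energy into the two bulk media. The limiting absorption principle holds at almost every frequency, and the limiting amplitude principle holds in measure with respect to the frequency. The sign change of the coefficients causes two difficulties: moving the interface is not a monotone perturbation, and the transmission problem is not elliptic at the resonant frequency. We overcome both by showing that a wave which is insensitive to deformations of the interface solves an overdetermined free boundary problem.

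## 1 Introduction

In a dispersive material, the permittivity and the permeability may be negative in some range of frequencies. The interface between such a material and the vacuum then has unusual dynamical properties. For a Drude material, a plane interface and transverse electric waves, they were completely described by Cassier, Hazard and Joly [7, 8]. In general, part of the energy travels forever along the interface as plasmonic waves. For a critical choice of the parameters, all these waves have the same frequency. This frequency is then an embedded eigenvalue of infinite multiplicity, and the response to a source tuned to it grows linearly in time. This is the *interface resonance*.

Their analysis rests on separation of variables, as do the later works on slabs and stratified media [9, 11]. Curved interfaces have been studied mainly for bounded bodies [14, 22, 23]. No real interface is plane, and the effect of roughness on plasmonic waves is an old question in optics. Multiple scattering tends to localize these waves [3], which would create point spectrum and defeat the limiting amplitude principle. Roughness also converts them into radiation, and surfaces have been designed to reduce this leakage [20]. We show that leakage prevails, whatever the amplitude of the roughness, and that the resonance disappears too.

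The closest results are due to Jakšić and Last and concern the discrete Laplacian on a half-space with a random boundary potential. They proved that the spectrum is purely absolutely continuous inside the free spectrum [17]. They also proved that there are no surface states there, in dimension two and for weak or strong disorder [18]. In that model each random variable is a positive perturbation of rank one. A deformation of our interface has infinite rank and no sign, as the formula for the variation of plasmonic eigenvalues already shows [13].

We use several ideas from elsewhere. The description of surface states by their velocity follows [10, 6]. The role of the Fermi golden rule in dissolving embedded eigenvalues is classical [2]. Our spectral averaging starts from the formula of Birman and Solomyak [5]. Our bound on sojourn times is a form of the invariance of the mean path length in disordered media [24]. The main new ingredient is Proposition 7, which replaces positivity: a rough interface couples any two waves of the same frequency. It is a free boundary regularity statement in the spirit of [19].

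The paper is organized as follows. Section 2 presents the model and the main results. Section 3 constructs the spectral density and the wave operators for a fixed interface, and section 4 studies deformations of the interface. Section 5 treats the frequencies at which the transmission problem is elliptic. Section 6 treats the remaining ones, among them the resonant frequency. The limiting principles are proved in section 7.

## 2 Mathematical model and main results

### 2.1 Mathematical model

Let $d\in\{2,3\}$ and write $\mathbf x=(x,y)\in\mathbb R\times\mathbb R^{d-1}$. Given a *profile* $f:\mathbb R^{d-1}\to\mathbb R$, the Drude material fills $D=\{x>f(y)\}$ and the vacuum fills the complement. We denote the interface by $\Sigma$. Its unit normal is $n=N/|N|$, where $N=(1,-\nabla f)$. The superscripts $+$ and $-$ indicate traces from $D$ and from the vacuum.

All fields take values in $\mathbb C^3$. If $d=2$, they do not depend on the third coordinate. In suitable units, the equations are
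$$
\begin{aligned}
&\partial_tE-\operatorname{curl}H+\Omega_eJ=-J_s, &&\partial_tH+\operatorname{curl}E+\Omega_mK=0 &&\text{in }\mathbb R^d,\\
&\partial_tJ=\Omega_eE, &&\partial_tK=\Omega_mH&&\text{in }D,
\end{aligned}
$$
where the induced currents $J$ and $K$ are extended by zero outside $D$. We consider two settings.

- If $d=2$, then $\Omega_e,\Omega_m>0$ and the fields are transverse electric: $E,J$ are orthogonal to the plane and $H,K$ lie in it. For $f=0$, this is the model of [7, 8].
- If $d=3$, then $\Omega_e>0$ and $\Omega_m\ge0$. The case $\Omega_m=0$ describes an ordinary metal.

With $U=(E,H,J,K)$ and $G=(-J_s,0,0,0)$, the system reads $\partial_tU+i\mathbb AU=G$, where
$$
\mathbb AU=i\big(\operatorname{curl}H-\Omega_eJ,\ -\operatorname{curl}E-\Omega_mK,\ \Omega_e1_DE,\ \Omega_m1_DH\big).
$$
The operator $\mathbb A=\mathbb A_f$ is self-adjoint in the space $\mathcal H$ of square-integrable fields. Its domain is defined by $\operatorname{curl}E,\operatorname{curl}H\in L^2$. We write $R(z)$ for its resolvent and $\Pi(\cdot)$ for its spectral projections.

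A *solution at frequency* $\lambda$ is a field $U\in L^2_{\rm loc}$ such that $\mathbb AU=\lambda U$ in the sense of distributions. For $\lambda\neq0$, this means that $J=i\Omega_e1_DE/\lambda$, $K=i\Omega_m1_DH/\lambda$ and
$$
\operatorname{curl}E=i\lambda\mu H,\qquad \operatorname{curl}H=-i\lambda\varepsilon E. \tag{1}
$$
Here $\varepsilon=\mu=1$ in the vacuum, while in $D$ these functions equal $\varepsilon_+=1-\Omega_e^2/\lambda^2$ and $\mu_+=1-\Omega_m^2/\lambda^2$.

We shall often use *unique continuation*. If $\varepsilon_+\mu_+\ne0$, a solution is zero as soon as it vanishes on an open set, or its tangential traces vanish on an open piece of $\Sigma$. This follows from analyticity on each side, after extension by zero across the piece.

The exceptional frequencies are
$$
\sigma_{\rm exc}=\{0,\ \pm\Omega_e,\ \pm\Omega_m,\ \pm\Omega_e/\sqrt2,\ \pm\Omega_m/\sqrt2\}.
$$
The *critical case* is $\Omega_e=\Omega_m$. The plane interface then resonates at $\pm\Omega_p$, where $\Omega_p=\Omega_m/\sqrt2$.

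### 2.2 Statement of the main results

#### 2.2.1 Random rough interfaces

Fix $\alpha\in(0,1/2]$ and an integer $m\ge m_0$, where $m_0$ is an absolute constant. The value $m_0=4$ suffices everywhere except in Lemma 11. Set
$$
\mathcal N(y)=1+\|f\|_{C^{m+1,\alpha}(B(y,2))}.
$$
Let $\mathcal F$ be the set of profiles such that $\mathcal N(y)=O(|y|^\epsilon)$ at infinity for every $\epsilon>0$.

We say that $f\in\mathcal F$ is *rough* if the following holds for all $y_0$ in a dense set. For every non-empty open set $O\subset\mathbb R^{d-1}\setminus\{0\}$, there is $\varphi$ with $\hat\varphi\in C_c^\infty(O)$ such that
$$
r^{-m-2}\int f(y_0+ry)\,\overline{\varphi(y)}\,dy\quad\text{is unbounded as }r\searrow0. \tag{2}
$$
In other words, $f$ fails to have $m+2$ derivatives, everywhere and in every direction.

We consider a random profile $f\in\mathcal F$ and the following assumptions.

- **(H1)** For each real $h\in C_c^\infty(\mathbb R^{d-1})$, the law of $f+sh$ tends to that of $f$ in total variation as $s\to0$.
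- **(H2)** $f$ is almost surely rough.
- **(H3)** The law of $f$ is invariant under the translations of $\mathbb Z^{d-1}$, and $\mathcal N(0)$ has finite moments of all orders.

**Example.** Let $g$ be a centered stationary Gaussian field whose spectral density is comparable to $(1+|\xi|)^{-2\nu-d+1}$, with $m+1+\alpha<\nu<m+2$. Matérn fields are of this type. Then $f=f_0+\sigma g$ satisfies (H1) and (H2) for every deterministic $f_0\in\mathcal F$ and every $\sigma\ne0$. It satisfies (H3) if $f_0$ is $\mathbb Z^{d-1}$-periodic, for instance if $f_0=0$.

Indeed, Kolmogorov's criterion gives the regularity and the moments, and the Borel–Cantelli lemma gives $g\in\mathcal F$. The Cameron–Martin space of $g$ is a Sobolev space, which gives (H1). Finally, the integral in (2) is a Gaussian variable whose standard deviation is of order $r^\nu$. The probability that it is smaller than $Cr^{m+2}$ therefore tends to zero. Countably many pairs $(y_0,\varphi)$ give (H2).

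#### 2.2.2 The spectrum and the plasmonic waves

**Theorem 1 (Absence of resonance and of singular spectrum).** *Assume (H1) and (H2). Almost surely, $\mathbb A$ has no singular continuous spectrum, its eigenvalues belong to $\{0,\pm\Omega_e,\pm\Omega_m\}$, and all its eigenvectors satisfy $\operatorname{curl}E=0$. In particular, $\pm\Omega_p$ are not eigenvalues in the critical case.*

Thus the absolutely continuous subspace $\mathcal H_{\rm ac}$ contains every source $G=(-J_s,0,0,0)$ with $\operatorname{div}J_s=0$. This condition is automatic if $d=2$.

**Theorem 2 (Absence of plasmonic waves).** *Assume (H1), (H2) and (H3). Almost surely, the following holds for every $U_0\in\mathcal H_{\rm ac}$. There are finite-energy waves $U_-(t)$ and $U_+(t)$, propagating freely in $\mathbb R^d$ filled respectively with the vacuum and with the Drude material, such that*
$$
\lim_{t\to+\infty}\big\|e^{-it\mathbb A}U_0-1_{\mathbb R^d\setminus D}\,U_-(t)-1_D\,U_+(t)\big\|=0 .
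$$
*The energy contained in a layer $\{|x|<\ell(t)\}$ tends to zero whenever $\ell(t)=o(t)$. The same holds as $t\to-\infty$. More precisely, both wave operators of Lemma 6 have range $\mathcal H_{\rm ac}$.*

#### 2.2.3 The limiting principles

Fix $\gamma>1/2$ and let $w(\mathbf x)=\prod_{j=1}^d(1+\mathbf x_j^2)^{-\gamma/2}$, which is the weight used in [8]. Let $U_\omega(t)$ be the solution of $\partial_tU+i\mathbb AU=Ge^{-i\omega t}$ with $U(0)=0$.

**Corollary 3.** *Assume (H1) and (H2). Almost surely, the following statements hold.*

1. *For almost every $\omega$, the operators $wR(\omega\pm i\eta)w$ converge in norm as $\eta\searrow0$.*
2. *For every $G\in\mathcal H_{\rm ac}$, one has $\|we^{-it\mathbb A}G\|\to0$, and $\|U_\omega(t)\|=o(t)$ for every real $\omega$.*
3. *If moreover $w^{-1}G\in\mathcal H$, then*
$$
\big\|w\big(U_\omega(t)+ie^{-i\omega t}R(\omega+i0)G\big)\big\|\longrightarrow0\quad\text{as }t\to+\infty,
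$$
*in measure with respect to $\omega$ on bounded intervals.*

Statements 1 and 3 are weaker than their analogues for the plane, which hold at every non-exceptional frequency [8]. We do not prove that stronger form, and we obtain no rate of decay.

**Conventions.** From now on, $I$ is a bounded open interval whose closure avoids $\sigma_{\rm exc}$. Countably many such intervals cover $\mathbb R\setminus\sigma_{\rm exc}$.

When $d=3$ and $\Omega_e=\Omega_m$, the space $\mathcal H$ is the sum of the two *helicity subspaces* $\{H=\pm iE,\ K=\pm iJ\}$. They reduce all the operators used below. In this case we work in one of them, and all solutions are understood to have that helicity.

## 3 The spectral density and the wave operators

In this section, $f\in\mathcal F$ is fixed.

### 3.1 Local regularity

The subscript "pw" refers to regularity up to $\Sigma$ from each side. We allow fields whose components take values in a separable Hilbert space $\mathfrak h$.

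**Lemma 4.** *Let $\lambda\notin\sigma_{\rm exc}$ be real. There are $\delta,C,p>0$, independent of $f$, with the following property. If $Z$ is an operator on $\mathfrak h$ with $\|Z-\lambda\|\le\delta$, and $\mathbb AU=ZU$ in $B(\mathbf x_0,1)$, then*
$$
\|U\|_{C^m_{\rm pw}(B(\mathbf x_0,1/2))}\le C\mathcal N(y_0)^p\,\|U\|_{L^2(B(\mathbf x_0,1))}.
$$

*Proof.* Equations (1) hold with $\lambda$ replaced by $Z$. Near a point of $\Sigma$, we rotate, dilate by a large multiple of a power of $\mathcal N(y_0)$, and flatten the interface. This multiplies $\varepsilon$ and $\mu$ by a matrix $a$, which we extend to $\mathbb R^d$ so that $\|a-\mathrm{Id}\|_{C^{m,\alpha}}$ is as small as we wish. Together with interior estimates, a uniform estimate in this situation proves the lemma. Consider the scale of spaces
$$
L^2,\quad L^2\cap L^6,\quad L^2\cap C^{0,\alpha}_{\rm pw},\quad\dots,\quad L^2\cap C^{m,\alpha}_{\rm pw}.
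$$

*Step 1.* Consider $\operatorname{div}(\varepsilon a\nabla\phi)=\operatorname{div}F$, first with $a=\mathrm{Id}$ and $Z=\lambda$. Let $\phi^*(x,y)=\phi(-x,y)$. On $\{x>0\}$, the function $\phi-\phi^*$ solves a Dirichlet problem for the Laplacian, and $\varepsilon_+\phi+\phi^*$ solves a Neumann problem. Since $\varepsilon_+\notin\{0,-1\}$, the map $F\mapsto\nabla\phi$ is well defined on $L^2$. By the Calderón–Zygmund and Schauder estimates, it is bounded on each space of the scale.

These scalar bounds extend to $\mathfrak h$-valued functions. By a Neumann series, they persist when $a-\mathrm{Id}$ and $Z-\lambda$ are small.

*Step 2.* For a cutoff function $\chi$, write $\chi E=\nabla\phi+W$ with $W=-\operatorname{curl}\Delta^{-1}\operatorname{curl}(\chi E)$. As $\operatorname{div}(\varepsilon aE)=0$,
$$
\operatorname{div}(\varepsilon a\nabla\phi)=\operatorname{div}(W'-\varepsilon aW),\qquad W'=\nabla\Delta^{-1}(\nabla\chi\cdot\varepsilon aE).
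$$
The fields $W$ and $W'$ are in $L^2$, being Helmholtz projections of $\chi E$ and $\chi\varepsilon aE$. By (1), they are also first derivatives of Newton potentials of expressions that are linear in $(E,H)$.

So if $(E,H)$ belongs locally to one space of the scale, then $W$ and $W'$ belong to the next one. By Step 1, so does $\chi E$. The same argument applies to $H$, and we conclude by induction. ∎

Let $U\in\mathcal H$ have spectral support in $[\lambda-\delta/2,\lambda+\delta/2]$. The $\ell^2$-valued field $\big(\delta^{-k}(\mathbb A-\lambda)^kU\big)_{k\geq0}$ satisfies the assumption of Lemma 4, with $Z-\lambda$ equal to $\delta$ times the backward shift. Therefore
$$
\|U\|_{C^m_{\rm pw}(B(\mathbf x_0,1/2))}\le C\mathcal N(y_0)^p\big(\|U\|_{L^2(B(\mathbf x_0,1))}+\|(\mathbb A-\lambda)U\|\big). \tag{3}
$$

**Corollary 5.**

1. *One has $|\Pi(I)U(\mathbf x)|\le C_I\,\mathcal N(y)^p\|U\|$. Hence $w\Pi(I)$ is a Hilbert–Schmidt operator.*
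2. *For every ball $B$, the operator $1_B\Pi(I)$ is trace class. Its trace norm is controlled by $\sup_B\mathcal N$.*
3. *If $\lambda\in I$, the sequence $(v_k)$ is bounded in $L^2_{\rm loc}$, and $\|(\mathbb A-\lambda)v_k\|\to0$, then $(v_k)$ is precompact in $L^2_{\rm loc}$.*

*Proof.* Points 1 and 2 follow from (3) after subdividing $I$, since the embedding of $H^m$ into $L^2$ on a bounded Lipschitz domain is trace class for $m>d$. For point 3, apply (3) to $\Pi([\lambda-\delta/2,\lambda+\delta/2])v_k$, which differs from $v_k$ by $o(1)$ in $L^2$. ∎

### 3.2 Wave operators

Let $\mathbb A_-$ and $\mathbb A_+$ be the Hamiltonians of $\mathbb R^d$ filled with the vacuum and with the Drude material. Set $\mathbb A_0=\mathbb A_-\oplus\mathbb A_+$.

On each component of $\mathbb R\setminus\sigma_{\rm exc}$, the function $\lambda^2\varepsilon_+\mu_+$ is either negative, or positive with non-zero derivative. Hence the corresponding part of $\mathbb A_\pm$, if it is not trivial, is a Fourier multiplier $\omega_\pm(|\xi|)$ with $\omega_\pm'\ne0$, acting on the range of a smooth projection. The normal group velocity $c_\pm(\xi)=\partial\omega_\pm/\partial\xi_x$ vanishes only for $\xi_x=0$.

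Let $\mathcal H_0^+$ be the closed span of the pairs $\varphi=(\varphi_-,\varphi_+)$ in these parts such that $\pm c_\pm>0$ on the support of $\hat\varphi_\pm$. Define $\mathcal H_0^-$ by the opposite inequalities. Set $\mathbb J\varphi=1_{\mathbb R^d\setminus D}\varphi_-+1_D\varphi_+$.

**Lemma 6.** *The strong limits $W_\pm=\lim_{t\to\pm\infty}e^{it\mathbb A}\mathbb Je^{-it\mathbb A_0}$ exist on $\mathcal H_0^\pm$. They are isometries which intertwine $\mathbb A_0$ and $\mathbb A$. If $\psi\in\operatorname{Ran}W_\pm$, and $u\in\Pi(I)\mathcal H$ is orthogonal to $\operatorname{Ran}W_\pm$, then*
$$
\lim_{c\searrow0}\ \limsup_{t\to\pm\infty}\|1_{\{|x|<c|t|\}}e^{-it\mathbb A}\psi\|=0,\qquad
\lim_{t\to\pm\infty}\|1_{\{|x|>c|t|\}}e^{-it\mathbb A}u\|=0\quad\text{for all }c>0. \tag{4}
$$

*Proof.* We treat $t\to+\infty$. Choose $C_0$ such that $|f(y)|<C_0\langle y\rangle^{1/2}$, and let $\Gamma=\{|x|\le2C_0\langle y\rangle^{1/2}\}$. Define $\mathbb J'$ like $\mathbb J$, but with smooth cutoffs that vanish near $\Sigma$, have bounded gradients, and agree with the sharp cutoffs outside $\Gamma$. Then $\mathbb J-\mathbb J'$ and $\mathbb A\mathbb J'-\mathbb J'\mathbb A_0$ are bounded multipliers supported in $\Gamma$.

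By non-stationary phase, a smooth outgoing wave packet is $O(t^{-\infty})$ in $L^2(\Gamma)$, and also in the layer $\{|x|<ct\}$ if $c$ is small. Cook's method then gives all the statements except the last one.

For the last one, write $u(t)=e^{-it\mathbb A}u$. The propagation speed is at most one. So it suffices to show that $\varphi_t=1_{\Lambda_t}u(t)$ tends to zero, where $\Lambda_t=\{\pm x>ct,\ |\mathbf x|<2t\}$.

Let $g$ be smooth, equal to one on $I$, and compactly supported in the same component of $\mathbb R\setminus\sigma_{\rm exc}$. The distance from $\Lambda_t$ to $\Gamma$ is of order $t$. By finite propagation speed,
$$
\|\varphi_t\|^2=\langle u(t),g(\mathbb A)\varphi_t\rangle=\langle u(t),\mathbb J'g(\mathbb A_\pm)\varphi_t\rangle+o(1).
$$
Split $g(\mathbb A_\pm)=b_1+b_2$ into smooth Fourier multipliers, supported respectively in $\{\pm c_\pm>c/4\}$ and $\{\pm c_\pm<c/2\}$. For large $t$, non-stationary phase gives
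$$
\|1_\Gamma e^{-i\tau\mathbb A_\pm}b_11_{\Lambda_t}\|\le\frac C{(t+\tau)^{2}}\quad(\tau\ge0),\qquad
\|1_\Gamma e^{i\tau\mathbb A_\pm}b_21_{\Lambda_t}\|\le\frac C{t^{2}}\quad(0\le\tau\le t).
$$
The same bounds hold with a bounded set in place of $\Gamma$.

By the first bound, $(\mathbb J'-W_+)b_1\varphi_t\to0$. As $u(t)\perp\operatorname{Ran}W_+$, the contribution of $b_1$ tends to zero. By the second bound, $e^{it\mathbb A}\mathbb J'b_2\varphi_t=\mathbb J'e^{it\mathbb A_\pm}b_2\varphi_t+o(1)$, and this vector tends weakly to zero. So the contribution of $b_2$ tends to zero too. ∎

### 3.3 The spectral density and generalized eigenfunctions

By Corollary 5, $\mathfrak m(S)=\operatorname{tr}(w\Pi(S)w)$ is a finite measure on $I$. It has the same null sets as $\Pi$. There are operators $\rho(\lambda)\ge0$ of trace one such that
$$
w\Pi(S)w=\int_S\rho(\lambda)\,d\mathfrak m(\lambda).
$$
The map $\Pi(S)wg\mapsto1_S\,\rho^{1/2}g$ diagonalizes $\mathbb A$ on $I$, so the rank of $\rho(\lambda)$ is the spectral multiplicity. The vacuum part of $\mathcal H_0^+$ has Lebesgue spectrum of infinite multiplicity. Hence, by Lemma 6,
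$$
\mathfrak m'(\lambda)>0\quad\text{and}\quad\operatorname{rank}\rho(\lambda)=\infty\qquad\text{for Lebesgue-almost every }\lambda\in I. \tag{5}
$$

For $\lambda\in I$ and an integer $k\geq1$, set $z_k=\lambda+i/k$ and
$$
Q_k(v)=k\|(\mathbb A-z_k)v\|^2=k\|(\mathbb A-\lambda)v\|^2+k^{-1}\|v\|^2 .
$$
We call a solution at frequency $\lambda$ *tame* if it is the limit in $L^2_{\rm loc}$ of a sequence $(v_k)$ with $\liminf Q_k(v_k)<\infty$. Borrowing a word from [12], we call it *subordinate* if one can achieve $Q_k(v_k)\to0$.

Let $I_k=[\lambda-1/k,\lambda+1/k]$. We apply the differentiation theorem for measures. For $\mathfrak m$-almost every $\lambda$, the sequence $k\,\mathfrak m(I_k)$ has a limit in $(0,\infty]$, and for every $g\in\mathcal H$,
$$
v_k=\frac{\Pi(I_k)wg}{\mathfrak m(I_k)}\quad\text{satisfies}\quad wv_k\to\rho(\lambda)g,\qquad Q_k(v_k)\le\frac{2\|g\|^2}{k\,\mathfrak m(I_k)} . \tag{6}
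$$
Thus the elements of $w^{-1}\operatorname{Ran}\rho(\lambda)$ are tame solutions. Almost everywhere with respect to the singular part of $\mathfrak m$, one has $k\,\mathfrak m(I_k)\to\infty$, so they are subordinate.

Diagonalizing $\rho(\lambda)$, we write
$$
\rho(\lambda)=\sum_j\langle\,\cdot\,,wu_j\rangle\,wu_j,\qquad u_j\in w^{-1}\operatorname{Ran}\rho(\lambda). \tag{7}
$$
The sequence $(u_j)$ is a non-zero $\ell^2$-valued solution.

## 4 Deformations of the interface

### 4.1 A Hadamard formula

Let $\Phi$ be a diffeomorphism which equals the identity outside a ball and maps $D_f$ onto $D_{f'}$. We pull back $E,H$ as 1-forms and $J,K$ as 2-forms. This transforms $\mathbb A_{f'}$ unitarily into $M^{-1}\mathbb A_f$, acting in $\mathcal H$ with the inner product $\langle M\cdot,\cdot\rangle$. Here
$$
M=\operatorname{diag}(a,a,a^{-1},a^{-1}),\qquad a=\det(\Phi')\,\Phi'^{-1}\Phi'^{-\top}.
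$$

Consider a family $\Phi_s$ with velocity field $X=\partial_s\Phi_s\circ\Phi_s^{-1}$. In the original variables, $M_s^{-1}\partial_sM_s$ becomes the multiplier
$$
V_X=\operatorname{diag}(b,b,-b,-b),\qquad b=(\operatorname{div}X)\,\mathrm{Id}-\nabla X-\nabla X^\top .
$$
If $U$ and $U'$ are solutions at the same real frequency $\lambda\ne0$, then
$$
\langle V_XU,U'\rangle=-\int\nabla X:T,\qquad T=\varepsilon\,\mathsf t(E,\overline{E'})+\mu\,\mathsf t(H,\overline{H'}), \tag{8}
$$
where $\mathsf t(A,B)=A\otimes B+B\otimes A-(A\cdot B)\,\mathrm{Id}$. By (1), the stress tensor $T$ is divergence free on each side of $\Sigma$.

If the fields are piecewise continuous, the transmission conditions give $(T^+-T^-)n=\lambda^{-2}q(U,U')\,n$, where
$$
q(U,U')=\Omega_e^2\,E^+\cdot\overline{E'^-}+\Omega_m^2\,H^+\cdot\overline{H'^-}.
$$
Consequently, if $X\cdot N=h(y)$ on $\Sigma$,
$$
\langle V_XU,U'\rangle=\lambda^{-2}q_h(U,U'),\qquad q_h(U,U'):=\int h\,q(U,U')\,dy. \tag{9}
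$$
The form $q$ is indefinite as soon as $\varepsilon_+$ or $\mu_+$ is negative, except in the case $d=2$, $\mu_+>0$.

For the profiles $f+sh$ with $|s|\le L$, we take $\Phi_s(x,y)=(x+s\chi(x)h(y),y)$. The cutoff $\chi$ varies slowly and equals one on a large interval. Then $X\cdot N=h$, and the multipliers $M_s-1$ are supported in a fixed ball $B$. We proceed in the same way with two parameters. The bound $L$ is arbitrary and will not be mentioned again.

### 4.2 A rough interface couples any two solutions

**Proposition 7.** *Let $f$ be rough and let $\lambda\notin\sigma_{\rm exc}$ be real.*

1. *If $U$ is a non-zero $\mathfrak h$-valued solution, then $q(U,U)\not\equiv0$ on $\Sigma$.*
2. *If $\varepsilon_+\mu_+\ne1$ and $U,U'$ are non-zero solutions (with $\mathfrak h=\mathbb C$), then $q(U,U')\not\equiv0$ on $\Sigma$.*

The condition $\varepsilon_+\mu_+\ne1$ excludes at most two frequencies. The idea of the proof is that the highest derivatives of the traces are determined by those of $f$. An additional identity between the traces would then make $f$ too smooth.

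*Proof.* By Lemma 4, the solutions are piecewise $C^m$.

*Step 1: a calculus for the highest derivatives.* Fix a point $y_0$ at which (2) holds, and an index $j$. Let $a$ be a $C^m$ function of $y$, which we cut off away from $y_0$. Consider the following families, indexed by $r\searrow0$:
$$
\dot a(y)=(\partial_j^ma)(y_0+ry),\qquad \delta(y)=r^{-1}(\partial_j^mf)(y_0+ry).
$$
We write $A\approx B$ if $\int(A-B)\bar\varphi\,dy=O(r)$ whenever $\hat\varphi\in C_c^\infty(\mathbb R^{d-1}\setminus\{0\})$. This relation is preserved by Fourier multipliers that are smooth outside the origin.

If $b$ is bounded and $b(y)=b(y_0)+O(|y-y_0|)$, then $b(y_0+r\,\cdot)\approx0$. Therefore the chain rule takes the form
$$
F(a)\dot{}\ \approx F'(a(y_0))\,\dot a
$$
for smooth $F$. Also $(\nabla f)\dot{}\approx\nabla\delta$. Roughness is used through the following principle.

**(P)** *If a symbol $\sigma$ is smooth outside the origin and $\sigma(-i\nabla)\delta\approx0$ for every $j$, then $\sigma=0$.*

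Indeed, suppose that $\sigma(\xi_0)\ne0$, and choose $j$ with $\xi_{0,j}\ne0$. Every $\varphi$ with Fourier support near $\xi_0$ has the form $\partial_j^m\bar\sigma(-i\nabla)\varphi_1$. Integration by parts then gives $r^{-m-1}\int f(y_0+ry)\bar\varphi\,dy=O(r)$, which contradicts (2).

*Step 2: the traces of a solution.* In this step, all coefficients are evaluated at $y_0$. For $\xi\neq0$, let $\zeta$ be the orthogonal projection of $(0,\xi)$ on the tangent space, and let $\hat\zeta=\zeta/|\zeta|$. We identify symbols with the corresponding multipliers.

Set $e(x,y)=\partial_j^m[E(x+f(y),y)]$. On each side of $x=0$, this field is continuous up to the boundary. By (1) and Leibniz's formula, both $(N\partial_x+\nabla_y)\times e$ and $(N\partial_x+\nabla_y)\cdot e$ are locally bounded there.

Now cut off, rescale by $r$, and freeze $N$ at $y_0$. Against test functions that are rapidly decreasing and smooth up to the boundary, all the resulting errors are $O(r)$, including those in the boundary terms.

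After a Fourier transform in $y$, the frozen operator is $n\partial_\nu+i\zeta$, where $\partial_\nu=|N|\partial_x+in\cdot(0,\xi)$. On the side $\pm x>0$, the frozen div–curl system implies that both $g=(\hat\zeta\pm in)\cdot e$ and $g=(n\times\hat\zeta)\cdot e$ satisfy
$$
\partial_\nu g=\pm|\zeta|g.
$$
Testing with the decaying solutions of the adjoint equation shows that the traces of these two components are $\approx0$. Hence
$$
\dot E^\pm\approx(i\hat\zeta\mp n)\,c^\pm,\qquad c^\pm:=\mp\,n\cdot\dot E^\pm .
$$

By Step 1, $\dot n\approx-i\hat\zeta\,\vartheta$, where $\vartheta=|\zeta||N|^{-1}\delta$. We apply the chain rule to the transmission conditions $n\times(E^+-E^-)=0$ and $n\cdot(\varepsilon_+E^+-E^-)=0$. This gives
$$
c^+-c^-\approx(1-\varepsilon_+^{-1})(n\cdot E^-)\,\vartheta,\qquad
\varepsilon_+c^++c^-\approx-i(\varepsilon_+-1)(\hat\zeta\cdot E^-)\,\vartheta .
$$
Therefore
$$
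(\varepsilon_++1)\,c^-\approx-(\varepsilon_+-1)\big(n\cdot E^-+i\hat\zeta\cdot E^-\big)\vartheta . \tag{10}
$$
So far we have used only that $U$ is piecewise $C^m$ near the point, and that $\varepsilon_+\ne0$.

Let $\tau\in\mathbb R^d$ be a unit tangent vector at $y_0$. We extend it to nearby points by normalized projection on the tangent space. Put
$$
E_\tau=\tau\cdot E^-,\qquad E_n=n\cdot E^-,\qquad E_\perp=(n\times\tau)\cdot E^-,\qquad \kappa_e=\frac{\varepsilon_+-1}{\varepsilon_++1}.
$$
We have $\dot\tau\approx i(\tau\cdot\hat\zeta)\,\vartheta\,n$. By (10), each of $\dot E_\tau,\dot E_n,\dot E_\perp$ is equivalent to a smooth multiplier, independent of $j$, applied to $\vartheta$. In the directions $\hat\zeta=\pm\tau$, the three symbols are respectively
$$
\kappa_eE_\tau\pm i(1-\kappa_e)E_n,\qquad -\kappa_eE_n\mp i(1+\kappa_e)E_\tau,\qquad 0 . \tag{11}
$$
The same formulas hold for $\overline E$. They also hold for $H$ and $\overline H$, with $\kappa_m=(\mu_+-1)/(\mu_++1)$ in place of $\kappa_e$.

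*Step 3: if $n\times E=0$ on an open piece of $\Sigma$, then $U=0$.* By (1), $H_n=0$ on this piece. By (P), the second symbol in (11), written for $H$, vanishes for both signs. Since $1+\kappa_m\ne0$, we obtain $H_\tau=0$. This holds for every $\tau$ at a dense set of points, so $n\times H=0$ on the piece. Unique continuation gives $U=0$.

*Step 4: conclusion.* Suppose that $q(U,U')\equiv0$. For every unit tangent vector $\tau$, we have $q=q_0+q_1+\dots+q_4$, where
$$
q_0=\Omega_e^2E_\perp\overline{E'_\perp}+\Omega_m^2H_\perp\overline{H'_\perp},
$$
$$
q_1=\Omega_e^2E_\tau\overline{E'_\tau},\quad q_2=\frac{\Omega_e^2}{\varepsilon_+}E_n\overline{E'_n},\quad q_3=\Omega_m^2H_\tau\overline{H'_\tau},\quad q_4=\frac{\Omega_m^2}{\mu_+}H_n\overline{H'_n}.
$$
Assume that an identity $\sum a_lq_l=0$ with constant coefficients holds at all points and for all $\tau$. We apply (P), and add the symbols obtained from (11) for the two signs. The mixed terms cancel, and we get
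$$
\sum_l k_la_lq_l=0,\qquad (k_0,\dots,k_4)=(0,\kappa_e,-\kappa_e,\kappa_m,-\kappa_m).
$$
By continuity, this identity again holds at all points and for all $\tau$.

Iterating, we find $\sum_lP(k_l)q_l=0$ for every polynomial $P$. Now $\kappa_e\ne0$, and either $\kappa_m\ne0$ or $q_3=q_4=0$. Hence $q_0=0$. When $U'=U$, this gives $n\times E=0$, and point 1 follows from Step 3.

For point 2, we distinguish two cases.

- If $d=2$, or $\Omega_m=0$, or we are in a helicity subspace, then $q_0$ is a positive multiple of $E_\perp\overline{E'_\perp}$.
- Otherwise $\varepsilon_+\ne\mu_+$. Together with $\varepsilon_+\mu_+\ne1$, this means that $\kappa_e\neq\pm\kappa_m$. Hence $q_1=0$.

In both cases, at each point of $\Sigma$ one of the vectors $n\times E$ and $n\times E'$ vanishes. So one of them vanishes on an open piece, and Step 3 applies. ∎

### 4.3 Spectral averaging without a sign

With the notation (7), define the *velocity*
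$$
\mathfrak v_h(f,\lambda)=\sum_jq_h(u_j,u_j).
$$

**Proposition 8.** *Let $f\in\mathcal F$ and $h\in C_c^\infty$, and let $Z\subset I$ be a Lebesgue null set. For almost every $s$, one has $\mathfrak v_h(f+sh,\lambda)=0$ for $\mathfrak m_{f+sh}$-almost every $\lambda\in Z$.*

*Proof.* Let $A_s=M_s^{-1}\mathbb A_f$ and $B_s=M_s^{1/2}A_sM_s^{-1/2}$. The operators $B_s$ are self-adjoint in $\mathcal H$. For $F\in C_c^\infty(\mathbb R\setminus\sigma_{\rm exc})$, write $F_s=F(B_s)$ and $F(\lambda)=\int\check F(t)e^{it\lambda}dt$.

*Step 1: a trace formula.* If $g$ is another such function, Duhamel's formula gives
$$
\big(F(A_s)-F(A_r)\big)g(A_r)=i\int\check F(t)\int_0^te^{i(t-\tau)A_s}(M_s^{-1}M_r-1)\,A_rg(A_r)\,e^{i\tau A_r}\,d\tau\,dt .
$$
By Corollary 5, this operator is $O(|s-r|)$ in trace norm. Since $e^{itA_s}$ is strongly continuous in $s$, its trace divided by $s-r$ converges as $s\to r$. The limit is
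$$
-\operatorname{tr}\big(M_r^{-1}\partial_rM_r\,A_r\,(F'g)(A_r)\big).
$$
Both statements remain true for $(F_s-F_r)g_r$. Indeed, the factors $M^{\pm1/2}$ add two terms which are $O(|s-r|)$ in trace norm and whose traces cancel to first order. By taking adjoints, $g_s(F_s-F_r)$ is also $O(|s-r|)$ in trace norm.

Now choose $\tilde g=1$ on $\operatorname{supp}F$ and $g=1$ on $\operatorname{supp}\tilde g$. Then
$$
F_s-F_r=(F_s-F_r)g_r+F_s(1-g_r).
$$
The last term equals $F_s(g_s-g_r)$, so it is trace class. By cyclicity, its trace is that of $(g_s-g_r)\tilde g_s\,F_s(\tilde g_s-\tilde g_r)$, which is $O(|s-r|^2)$. Thus $s\mapsto\operatorname{tr}(F_s-F_0)$ is Lipschitz and differentiable. Using (7) and (9), we obtain for $F\in C_c^\infty(I)$
$$
\operatorname{tr}(F_b-F_a)=-\int_a^b\!\!\int_IF'(\lambda)\,\lambda^{-1}\,\mathfrak v_h(f+sh,\lambda)\,d\mathfrak m_{f+sh}(\lambda)\,ds . \tag{12}
$$

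*Step 2: absolute continuity.* Let $\theta$ be smooth, equal to $0$ to the left of $I$ and to $2\pi$ to its right, with $\theta'>0$ on $I$. By Step 1, the unitary operators $e^{i\theta(B_a)}$ and $e^{i\theta(B_b)}$ differ by a trace class operator.

Krein's theorem provides an integrable spectral shift function for such a pair [26, Ch. 8]. Every $F\in C_c^\infty(I)$ is a smooth function of $e^{i\theta}$. Hence the left-hand side of (12) equals $\int F'\xi\,d\lambda$, where $\xi\in L^1_{\rm loc}(I)$ does not depend on $F$.

It follows that the signed measure $\int_a^b\mathfrak v_h\,d\mathfrak m_{f+sh}\,ds$ on $I$ is absolutely continuous, for all $a<b$. We may assume that $Z$ is a Borel set. Then, for almost every $s$, the measure $\mathfrak v_h\,d\mathfrak m_{f+sh}$ vanishes on the intersection of $Z$ with every rational interval. This proves the claim. ∎

### 4.4 From deformations to random profiles

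**Lemma 9.**

1. *Let $Y$ be a separable metric space and $\mathcal S\subset\mathbb R\times Y$. For all but countably many $s$, every point $(s,v)\in\mathcal S$ is a limit of points $(s_l,v_l)\in\mathcal S$ with $s_l\ne s$.*
2. *Assume (H1). Let $h_1,h_2\in C_c^\infty$ and let $\mathcal B\subset\mathcal F$ be universally measurable. Suppose that $\{s\in\mathbb R^2: f+s_1h_1+s_2h_2\in\mathcal B\}$ is a null set for every $f\in\mathcal F$. Then $\mathcal B$ has probability zero.*

*Proof.* In point 1, an exceptional $s$ is the only first coordinate that occurs in $\mathcal S\cap O$, for some member $O$ of a countable base of $\mathbb R\times Y$. In point 2, Fubini's theorem gives $\mathbb P(f+s_1h_1+s_2h_2\in\mathcal B)=0$ for almost every $s$. We let $s\to0$ and use (H1). ∎

Taking $h_2=0$ gives the version of point 2 with one parameter. We fix a countable set $\mathcal D\subset C_c^\infty$ such that every real function in $C_c^1$ is a $C^1$ limit of elements of $\mathcal D$ with uniformly bounded supports.

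**Remark (measurability).** The set $\mathcal F$ is a Borel subset of $C^{m+1}(\mathbb R^{d-1})$. Embed all the spaces $\mathcal H$ in $L^2(\mathbb R^d)^{12}$. Then $\mathbb A_f$ depends on $f$ only through the multiplier $1_D$, and is continuous in $f$ in the strong resolvent sense. So $\Pi$, $\mathfrak m$, $\rho$, $\mathfrak v_h$ and $W_\pm$ are Borel functions of their arguments.

The exceptional sets used below are countable Boolean combinations of projections of Borel sets. They are therefore universally measurable. So are the $\mathfrak m_f$-measures of their sections, as functions of $f$ [4, Ch. 7].

## 5 The non-exceptional frequencies

### 5.1 Proof of Theorem 1 outside $\sigma_{\rm exc}$

We show that $\mathfrak m$ is almost surely absolutely continuous on $I$. In Steps 1 and 2, we fix $f\in\mathcal F$ and $h_1,h_2\in\mathcal D$. We consider the profiles $f_s=f+s_1h_1+s_2h_2$, and pull back all fields to the profile $f$.

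*Step 1: there is a null set $Z_0$ such that, for $\lambda\in I\setminus Z_0$ and every $s$, the profile $f_s$ has two linearly independent tame solutions.*

We recall the theorem of Birman and Entina [26, §6.1]: if $K$ is a Hilbert–Schmidt operator, then $KR(\lambda\pm i\eta)K^*$ converges in norm as $\eta\searrow0$, for almost every $\lambda$. We apply it to $K=w\Pi(I')$, where $I'$ is a slightly larger interval than $I$. The rest of the resolvent is analytic near $I$. Hence
$$
\lim_{\eta\searrow0}wR(\lambda\pm i\eta)w\quad\text{exists in norm for almost every }\lambda\in I. \tag{13}
$$

Let $\lambda$ satisfy (5), (6) and (13). Let $g$ range over a two-dimensional space on which $\rho(\lambda)$ is injective, and let $v_k$ be given by (6). By unique continuation, for large $k$,
$$
C^{-1}\|g\|\le\|1_Bv_k\|,\qquad \|wv_k\|+Q_k(v_k)^{1/2}\le C\|g\| .
$$
Set $v_k'=(\mathbb A-z_kM_s)^{-1}(\mathbb A-z_k)v_k$. The quantity $Q_k(v_k')$, computed for the profile $f_s$, is at most $CQ_k(v_k)$. Moreover,
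$$
v_k'-v_k=z_kR(z_k)(M_s-1)v_k',\qquad\text{so that}\qquad\|w(v_k'-v_k)\|\le C\|1_Bv_k'\|.
$$
Therefore $\|g\|$, $\|wv_k'\|$ and $Q_k(v'_k)^{1/2}$ are all bounded by $C\|1_Bv_k'\|$.

For each $k$, choose two vectors $g$ for which the fields $1_Bv_k'$ are orthonormal. By point 3 of Corollary 5, a subsequence yields two tame solutions that are orthonormal in $L^2(B)$. We add to $Z_0$ the frequencies at which $\varepsilon_+\mu_+=1$.

*Step 2: the golden rule.* Let $u'$ be subordinate for $f_{s'}$ and let $\psi$ be tame for $f_s$, at the same frequency $\lambda$. Their approximating sequences satisfy
$$
\lambda\langle(M_s-M_{s'})u_k',\psi_k\rangle=\langle(\mathbb A-\lambda M_{s'})u_k',\psi_k\rangle-\langle u_k',(\mathbb A-\lambda M_s)\psi_k\rangle .
$$
The right-hand side is bounded by $CQ_k(u_k')^{1/2}Q_k(\psi_k)^{1/2}$, which tends to zero along a subsequence. Thus
$$
\langle(M_s-M_{s'})u',\psi\rangle=0 . \tag{14}
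$$

Let $\mathcal S_\lambda\subset\mathbb R^2\times L^2_{\rm loc}$ be the set of pairs $(s,u)$ such that $u$ is subordinate for $f_s$ at frequency $\lambda$. Let $O$ run over a countable base of $\mathbb R^2\times L^2_{\rm loc}$. For $c\in\mathbb R$, let $Z_{O,c}$ be the set of $\lambda$ such that exactly one value of $s$ occurs in $\mathcal S_\lambda\cap O$, and this value satisfies $s_2=c$.

The set $Z_{O,c}$ is a difference of two analytic sets, so it is measurable. For fixed $O$, these sets are pairwise disjoint. Hence $Z(c)=\bigcup_OZ_{O,c}$ is a null set for all but countably many $c$.

Suppose that $\lambda\notin Z(s_2)$ and $(s,u)\in\mathcal S_\lambda$. Then $(s,u)$ is a limit of points $(s',u')\in\mathcal S_\lambda$ with $s'\ne s$. We divide (14) by $|s-s'|$ and pass to the limit along a subsequence. By (9), there is a unit vector $(e_1,e_2)$ such that
$$
e_1q_{h_1}(u,\psi)+e_2q_{h_2}(u,\psi)=0\quad\text{for all tame }\psi .
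$$
Since $u$ itself is tame, we obtain
$$
q_{h_1}(u,u)\,q_{h_2}(u,\psi)=q_{h_2}(u,u)\,q_{h_1}(u,\psi)\quad\text{for all subordinate }u\text{ and tame }\psi. \tag{15}
$$

*Step 3: averaging.* Call a frequency *regular* for a given profile if $\varepsilon_+\mu_+\ne1$, there are two independent tame solutions, and (15) holds. By Steps 1 and 2, the irregular frequencies of $f_s$ lie in $Z_0\cup Z(s_2)$. This set does not depend on $s_1$, and it is null for almost every $s_2$.

We apply Proposition 8 in the variable $s_1$, and then point 2 of Lemma 9. Almost surely, for all $h_1,h_2\in\mathcal D$, we find that $\mathfrak m$-almost every $\lambda$ with $\mathfrak v_{h_1}(f,\lambda)\ne0$ is regular.

*Step 4: conclusion.* Let $f$ be a rough profile with this property, and suppose that $\mathfrak m$ has a singular part. Take $\lambda$ typical for this part, so that the solutions $u_j$ in (7) are subordinate.

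By point 1 of Proposition 7, $\mathfrak v_{h_1}(f,\lambda)\ne0$ for some $h_1\in\mathcal D$. Hence $\lambda$ is regular for every $h_2\in\mathcal D$, and some $u=u_j$ satisfies $q_{h_1}(u,u)\ne0$.

Take a tame solution $\psi$ that is not proportional to $u$. Choose $c\in\mathbb C$ such that $q_{h_1}(u,\psi-cu)=0$. By (15), $q_{h_2}(u,\psi-cu)=0$ for all $h_2\in\mathcal D$. So $q(u,\psi-cu)\equiv0$, which contradicts point 2 of Proposition 7. ∎

### 5.2 Proof of Theorem 2

We first show that a stationary interface cannot capture an incident wave.

**Lemma 10.** *Under (H3), one has $\operatorname{Ran}W_+=\operatorname{Ran}W_-$ almost surely.*

*Proof.* Let $\varphi\in\mathcal H_0^-$ have a single non-zero component $\varphi_\pm$, with spectral support in $I$. Assume that $\hat\varphi$ is bounded and supported in a small ball on which $(\omega_\pm,\xi_y)$ are coordinates. As $I$ varies, such vectors span a dense subspace.

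Let $\mathsf T_l$ denote the translation by $l\in\mathbb Z^{d-1}$. Parseval's identity in the coordinates $(\omega_\pm,\xi_y)$ gives
$$
\sum_l\int_{\mathbb R}|\langle\Psi,\mathsf T_le^{-it\mathbb A_0}\varphi\rangle|^2\,dt\le C\|\Psi\|^2\quad\text{for all }\Psi .
$$
Set $\psi=W_-\varphi$ and $\mathcal Q=(-\ell,\ell)\times[0,1)^{d-1}$. The wave operators are covariant under translations of the profile. We use successively stationarity, the last inequality and Corollary 5:
$$
\begin{aligned}
\mathbb E\int_{\mathbb R}\|1_{\{|x|<\ell\}}e^{-it\mathbb A}\psi\|^2dt
&=\mathbb E\sum_l\int_{\mathbb R}\|1_{\mathcal Q}\Pi(I)W_-\mathsf T_le^{-it\mathbb A_0}\varphi\|^2dt\\
&\le C\,\mathbb E\|1_{\mathcal Q}\Pi(I)\|_{\rm HS}^2\le C\ell .
\end{aligned} \tag{16}
$$

Let $u$ be the component of $\psi$ orthogonal to $\operatorname{Ran}W_+$. We have $\|u\|^2=\langle e^{-it\mathbb A}u,e^{-it\mathbb A}\psi\rangle$. So (4) gives, for every $c>0$,
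$$
\|u\|\le\liminf_{t\to+\infty}\|1_{\{|x|<ct\}}e^{-it\mathbb A}\psi\| .
$$
We average over $0<t<t_0$ and use (16) with $\ell=ct_0$. Fatou's lemma yields $\mathbb E\|u\|^2\le Cc$. Since $c$ is arbitrary, $u=0$ almost surely.

Countably many $\varphi$ give $\operatorname{Ran}W_-\subset\operatorname{Ran}W_+$. The opposite inclusion is proved in the same way. ∎

Call a profile *balanced* if $\operatorname{Ran}W_+=\operatorname{Ran}W_-$. For such a profile, consider the vectors $v\in\Pi(I)\mathcal H$ such that $t\mapsto we^{-it\mathbb A}v$ is square integrable on $\mathbb R$. Let $\mathcal H_b$ be the set of those that belong to $\operatorname{Ran}W_\pm$, and $\mathcal H_s$ the set of those that are orthogonal to it.

*Step 1: the golden rule.* Fix $f\in\mathcal F$ and $h\in\mathcal D$, and suppose that $f+sh$ and $f+s'h$ are balanced. Let $u\in\mathcal H_s$ for the first profile and $\psi'\in\mathcal H_b$ for the second. Their evolutions, pulled back to the profile $f$, satisfy
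$$
\frac d{dt}\langle M_su(t),\psi'(t)\rangle=\langle(M_s-M_{s'})u(t),\partial_t\psi'(t)\rangle .
$$
By (4), $\langle M_su(t),\psi'(t)\rangle\to0$ as $t\to\pm\infty$. So the right-hand side has integral zero over $\mathbb R$.

We apply point 1 of Lemma 9 to the set of pairs $(s',1_B\partial_t\psi')\in\mathbb R\times L^2(\mathbb R;\mathcal H)$, and divide by $s-s'$. For all but countably many $s$ such that $f+sh$ is balanced, we obtain
$$
\int_{\mathbb R}\langle V_Xu(t),\partial_t\psi(t)\rangle\,dt=0\qquad\text{for all }u\in\mathcal H_s,\ \psi\in\mathcal H_b, \tag{17}
$$
where $X\cdot N=h$. By Lemmas 9 and 10, the random profile is almost surely balanced and satisfies (17) for all $h\in\mathcal D$.

*Step 2: conclusion.* Take such a profile. We may assume that it is rough and, by §5.1, that $\mathfrak m$ is absolutely continuous.

For $v\in\Pi(I)\mathcal H$, the measure $S\mapsto w\Pi(S)v$ has finite variation, because $w\Pi(I)$ is a Hilbert–Schmidt operator. So it has a density $w\hat v(\lambda)$, and $\hat v(\lambda)$ is a solution at frequency $\lambda$ for almost every $\lambda$. If this density is bounded, then $we^{-it\mathbb A}v$ is square integrable in time.

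Suppose that some non-zero $u\in\Pi(I)\mathcal H$ is orthogonal to $\operatorname{Ran}W_\pm$. Choose $\psi\in\operatorname{Ran}W_\pm$ whose spectral measure is equivalent to Lebesgue measure on $I$. There is a set $S$ of positive measure on which $w\hat u$ and $w\hat\psi$ are bounded and non-zero.

We apply (17) to $\Pi(S')u$ and $\Pi(S)\psi$, for all $S'\subset S$. By Plancherel's theorem and (9), $q_h(\hat u(\lambda),\hat\psi(\lambda))=0$ for almost every $\lambda\in S$ and all $h\in\mathcal D$. This contradicts point 2 of Proposition 7.

Hence $\operatorname{Ran}W_\pm=\mathcal H_{\rm ac}$. The other statements of Theorem 2 follow from Lemma 6. ∎

## 6 The exceptional frequencies and the interface resonance

We now complete the proof of Theorem 1. If $\mathbb AU=0$, then $E=0$ in $D$ and $\operatorname{curl}E=0$ outside $D$. So $\operatorname{curl}E=0$ everywhere.

Fix $\lambda\in\sigma_{\rm exc}\setminus\{0\}$. Lemma 4 no longer applies, and an eigenvector is a priori only square integrable.

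### 6.1 The stress tensor is divergence free

Let $u$ and $u'$ be eigenvectors with eigenvalue $\lambda$ for the profiles $f+sh$ and $f+s'h$. After pull-back, they satisfy $\langle(M_s-M_{s'})u,u'\rangle=0$. We apply both points of Lemma 9. Almost surely, every eigenvector $U$ then satisfies $\langle V_XU,U\rangle=0$ for the fields $X$ of §4.1 associated with $h\in\mathcal D$.

The same identity holds for every compactly supported $C^m$ field $X$ tangent to $\Sigma$. Indeed, the flow of $X$ preserves $D$. So the pull-backs $U_s$ of $U$ satisfy $\langle(M_s-1)U_s,U\rangle=0$, and we let $s\to0$.

Thus $\langle V_XU,U\rangle$ depends only on $X\cdot N|_\Sigma$. It is also continuous in $X$ for the $C^1$ norm. Hence it vanishes for all $X\in C_c^\infty$. By (8), almost surely, the stress tensor of every eigenvector satisfies
$$
T\in L^1(\mathbb R^d),\qquad \operatorname{div}T=0\ \text{ in the whole of }\mathbb R^d . \tag{18}
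$$

### 6.2 The case $\varepsilon_+\ge0$ or $\mu_+\geq0$

We test (18) with $X=\chi(\mathbf x/\ell)\,\mathbf x$ and let $\ell\to\infty$. This gives $\int(\varepsilon|E|^2+\mu|H|^2)=0$ if $d=3$, and $\int\varepsilon|E|^2=0$ if $d=2$. On the other hand, (1) gives $\int\varepsilon|E|^2=\int\mu|H|^2$.

So both integrals vanish. One of the two fields is therefore zero in the vacuum, and by (1) so is the other. If $\varepsilon_+\mu_+\ne0$, unique continuation gives $U=0$.

If $\varepsilon_+=0$, then $\operatorname{curl}H=0$. The field $\mu H=\mu_+H$ is then curl free, divergence free and square integrable. So it vanishes, and $\operatorname{curl}E=0$. If $\mu_+=0$, then $\operatorname{curl}E=0$ directly from (1). In these two cases $\lambda\in\{\pm\Omega_e,\pm\Omega_m\}$, as stated in Theorem 1.

It remains to show that $U=0$ when $\varepsilon_+<0$ and $\mu_+<0$. This includes the resonant frequency. The map $(E,H)\mapsto(\overline E,-\overline H)$ preserves (1) and the helicity. So we may assume that $E$ is real and $H$ is purely imaginary.

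### 6.3 The doubly negative case in dimension two

Let $u\in H^1(\mathbb R^2)$ be the non-zero component of $E$, and let $\partial=\frac12(\partial_x-i\partial_y)$. Equation (18) reads
$$
\bar\partial\big(4\mu^{-1}(\partial u)^2\big)=-\lambda^2\,\partial(\varepsilon u^2).
$$
We use it as one uses the Hopf differential of a harmonic map [15]. Locally, $4\mu^{-1}(\partial u)^2$ is the sum of a holomorphic function and the Beurling transform of a cutoff of $-\lambda^2\varepsilon u^2$.

Since $u\in L^p$ for all $p\in[2,\infty)$, it follows that $\nabla u\in L^p_{\rm loc}$ for all finite $p$. So $u$ is Hölder continuous. By the Schauder estimates for Newton potentials, $(\partial u)^2$ is then piecewise Hölder continuous. Hence $\partial u$ is continuous up to $\Sigma$ from each side: near a point where the square does not vanish, $\partial u$ coincides with one branch of its square root.

Formula (9) now applies, and gives $q(U,U)=0$. Explicitly, on $\Sigma$,
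$$
|\mu_+|^{-1}(\partial_\tau u)^2=(\partial_nu^-)^2+\lambda^2\Omega_e^2\Omega_m^{-2}u^2 . \tag{19}
$$
The function $g(y)=u(f(y),y)$ belongs to $C^1\cap L^2(\mathbb R)$. By (19), it satisfies $|g'|\ge c|g|$ with $c>0$. If $g(y_0)\ne0$, then $|g|$ increases forever on one side of $y_0$, which is impossible.

So $g=0$, and (19) gives $\partial_nu^-=0$. Unique continuation yields $U=0$.

### 6.4 The doubly negative case in dimension three

Since $\lambda\in\sigma_{\rm exc}$, one of $\varepsilon_+$ and $\mu_+$ equals $-1$. The symmetry $(E,H)\mapsto(H,-E)$ exchanges their roles, so we assume that $\varepsilon_+=-1$.

Convexity is known to restore some regularity at this contrast [23, 22]. We need the following local version.

**Lemma 11.** *Let $\varepsilon_+=-1$ and $\mu_+<0$. Every solution is piecewise $C^{2,\alpha}$ near a point where $\Sigma$ has positive Gauss curvature.*

*Proof.* Suppose that $U\in H^k_{\rm pw}$ near the point, with $0\le k\le3$. Then $\varrho=n\cdot(E^+-E^-)$ and $n\times H$ belong locally to $H^{k-1/2}(\Sigma)$. By (1),
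$$
-\Delta E=-\nabla(\varrho\,\delta_\Sigma)+i\lambda(\mu_+-1)(n\times H)\,\delta_\Sigma+\lambda^2\varepsilon\mu E .
$$
Let $\mathcal V$ be the harmonic single layer potential and $\chi$ a cutoff function. Near the point,
$$
E=-\nabla\mathcal V(\chi\varrho)+i\lambda(\mu_+-1)\,\mathcal V(\chi\,n\times H)\quad\text{modulo }H^{k+2}_{\rm pw}. \tag{20}
$$
Let $\mathcal K$ be the mean of the two normal derivatives of $\mathcal V$. The transmission condition $n\cdot(E^++E^-)=0$ becomes
$$
\mathcal K(\chi\varrho)=i\lambda(\mu_+-1)\,n\cdot\mathcal V(\chi\,n\times H)\quad\text{modulo }H^{k+3/2}(\Sigma).
$$

On tangent fields, the operator $n\cdot\mathcal V$ has the kernel $(n(\mathbf x)-n(\mathbf x'))/(4\pi|\mathbf x-\mathbf x'|)$. So it has order $-2$, and the right-hand side belongs to $H^{k+3/2}$.

The operator $\mathcal K$ has order $-1$. Its principal symbol is a non-zero multiple of $\mathrm{II}(\xi^\perp,\xi^\perp)/|\xi|^3$, where $\mathrm{II}$ is the second fundamental form [21]. It is therefore elliptic near the point. Thus $\varrho\in H^{k+1/2}$ there, and (20) gives $E\in H^{k+1}_{\rm pw}$.

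The finite smoothness of $f$ does no harm here. Expand the kernels by Taylor's formula in $y-y'$. Each operator is then the sum of a classical pseudodifferential operator whose symbol is $C^L$ in $y$ and an operator with a $C^L$ kernel, where $L\to\infty$ with $m$. The mapping and elliptic regularity theorems for such symbols [25, Ch. 2] cover the Sobolev indices in $[-1/2,9/2]$ once $L$ is large enough. This fixes $m_0$.

If $\mu_+=-1$, the same argument applies to $H$. Otherwise, the equation for $n\cdot(H^+-H^-)$ involves $c+\mathcal K$ with a constant $c\ne0$, and it also gives $H\in H^{k+1}_{\rm pw}$. By induction, $U\in H^4_{\rm pw}\subset C^{2,\alpha}_{\rm pw}$ near the point. ∎

*Step 1: a point of positive curvature exists.* Choose $h\in C_c^\infty$ with $\det\nabla^2h(0)\ne0$. Then $s\mapsto\det\nabla^2(f+sh)(0)$ is a non-zero polynomial. By Lemma 9, $\det\nabla^2f(0)\ne0$ almost surely.

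Bernstein's theorem [16] states that a function in $C^2(\mathbb R^2)$ whose Hessian determinant is non-positive, and negative somewhere, cannot be $o(|y|)$ at infinity. Since $f\in\mathcal F$, the interface has a point of positive curvature.

By Lemma 11, (18) and (9), we have $q(U,U)=0$ near this point. Since $\varepsilon_+=-1$, this reads
$$
|E^\pm|^2-2(n\cdot E^\pm)^2=g . \tag{21}
$$
If $\mu_+\ne-1$, then $g=-\Omega_m^2\Omega_e^{-2}H^+\cdot\overline{H^-}$. If $\mu_+=-1$, then $H=\pm iE$ and $g=0$.

*Step 2: the solution is piecewise $C^m$ on a smaller piece.* After shrinking the piece of $\Sigma$, we may assume that $n\cdot E^\pm$ vanishes either nowhere or identically. Suppose that $U\in C^{k,\alpha}_{\rm pw}$ there, with $2\le k<m$.

If $\mu_+\ne-1$, the argument of Lemma 4 applies to $H$ alone and gives $H\in C_{\rm pw}^{k+1,\alpha}$. So $g\in C^{k+1,\alpha}$ in all cases.

As in Lemma 4, write $E=\nabla\phi+W$, where $W\in C^{k+1,\alpha}_{\rm pw}$ and $\phi$ is real and harmonic on each side. If $n\cdot E^\pm\equiv0$, then $\phi$ satisfies a Neumann condition on each side. Otherwise, (21) is a nonlinear oblique derivative condition for $\phi$ on each side. Indeed, the gradient of its left-hand side with respect to $E^\pm$ has normal component $-2n\cdot E^\pm\ne0$.

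In both cases, Schauder theory [1] gives $\phi\in C^{k+2,\alpha}_{\rm pw}$. By induction, $U$ is piecewise $C^m$.

*Step 3: conclusion.* Relation (10) is now available, and its left-hand side is zero because $\varepsilon_+=-1$. By (P),
$$
n\cdot E^-+i\hat\zeta\cdot E^-=0
$$
for every direction $\hat\zeta$, at a dense set of points of the piece. Hence $E^-=0$ on the piece.

If $\mu_+=-1$, then $H^-=0$ there as well, and $U=0$ by unique continuation. Otherwise, Step 3 of the proof of Proposition 7 gives $U=0$, since it uses (11) only for $H$. This completes the proof of Theorem 1. ∎

## 7 The limiting absorption and limiting amplitude principles

We prove Corollary 3. Point 1 is (13).

The operators $w\Pi(I)$ are compact, and the ranges of the projections $\Pi(I)$ span a dense subspace of $\mathcal H_{\rm ac}$. This gives $\|we^{-it\mathbb A}G\|\to0$. By the spectral theorem, $\|U_\omega(t)\|/t\to\|\Pi(\{\omega\})G\|=0$. This proves point 2.

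For point 3, Duhamel's formula gives $U_z(t)+ie^{-izt}R(z)G=iR(z)e^{-it\mathbb A}G$ when $\operatorname{Im}z>0$. So we have to show that $wR(\omega+i0)e^{-it\mathbb A}G\to0$ in measure on $I$. We split $G$ into $(1-\Pi(I))G$ and $\Pi(I)G$.

For $\omega\in I$, the vector $R(\omega)(1-\Pi(I))G$ belongs to $\mathcal H_{\rm ac}$. The contribution of the first part therefore tends to zero by point 2.

The contribution of the second part is $\mathcal C(e^{-it\cdot}g)(\omega)$. Here $g\in L^1(\mathbb R;\mathcal H)$ is the density of the measure $S\mapsto w\Pi(S\cap I)G$, and
$$
\mathcal Cg(\omega)=\lim_{\eta\searrow0}\int\frac{g(\lambda)}{\lambda-\omega-i\eta}\,d\lambda .
$$
If the Fourier transform $\hat g(\tau)=\int e^{-i\lambda\tau}g(\lambda)\,d\lambda$ has compact support, then
$$
\mathcal C(e^{-it\cdot}g)(\omega)=i\int_0^\infty e^{i\omega\tau}\hat g(t+\tau)\,d\tau=0\quad\text{for large }t.
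$$
Such functions are dense in $L^1(\mathbb R;\mathcal H)$, and $\mathcal C$ is of weak type $(1,1)$ on this space. Hence $\mathcal C(e^{-it\cdot}g)\to0$ in measure for every $g\in L^1(\mathbb R;\mathcal H)$. ∎
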